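\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[The Ryll-Nardzewski theorem for large cubes]{The Ryll-Nardzewski extension theorem for Cantor and Tychonoff cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a homeomorphism between proper closed subsets of a Cantor cube $D^\tau$ extends to an autohomeomorphism if and only if it preserves the $\lambda$-interiors for all $\lambda$. This answers a question of Shchepin and Valov. The same criterion is established for proper closed subsets of zero-dimensional Dugundji compacta of weight $\tau$ whose complements consist of points of character $\tau$, and for $Z$-sets in Tychonoff cubes. The extensions can be chosen to depend continuously on a compact parameter, but in general there is no continuous multiplicative extension operator.
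\end{abstract}

\maketitle

\section{Introduction}

Knaster's problem on extending homeomorphisms in the Cantor set was solved by Ryll-Nardzewski, and a topological proof was published by Knaster and Reichbach \cite{kr}. The answer is this: \textit{a homeomorphism between two proper closed subsets of the Cantor set extends to an autohomeomorphism exactly when it carries the interior of one set onto the interior of the other.}

In a Cantor cube $D^\tau$, $D=\{0,1\}$, of uncountable weight there are further obstructions, which were studied by Shchepin and Valov \cite{sv1,sv2}. For $P\subset X$ and an infinite cardinal $\lambda$, the \emph{$\lambda$-interior} $P^{(\lambda)}$ is the union of all $G_\lambda$-subsets of $X$ (intersections of at most $\lambda$ open sets) lying in $P$. The usual interior is written $P^{(0)}$. Given $P\subset X$ and $K\subset Y$, we say that a homeomorphism $f:P\to K$ \emph{preserves interiors} if $f(P^{(\lambda)})=K^{(\lambda)}$ for $\lambda=0$ and for all infinite $\lambda$. The restriction of a homeomorphism $X\to Y$ always does so.

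For closed subsets of $D^\tau$ the converse was proved in \cite{sv1} when all $\lambda$-interiors with $\lambda<\tau$ are empty. In \cite[Theorem 1.1]{sv2} it was obtained for proper closed sets under a weaker assumption. Call a limit cardinal $\lambda$ a \emph{discontinuity} of $P$ if $\bigcup_{\mu<\lambda}P^{(\mu)}$ is not dense in $P^{(\lambda)}$. The assumption is that no discontinuity of $P$ is a limit of smaller ones, and \cite[Question 1.2]{sv2} asks whether it can be dropped. We show that it can.

\begin{thm}\label{cantor}
Let $\tau$ be any infinite cardinal. A homeomorphism between two proper closed subsets of $D^\tau$ extends to an autohomeomorphism of $D^\tau$ if and only if it preserves interiors.
\end{thm}

In \cite{sv2} the equality $f(P^{(\lambda)})=K^{(\lambda)}$ is written only for those $\lambda$ with $P^{(\lambda)}\ne\varnothing$. It has to be read for all $\lambda$, since no $\lambda<\tau$ can be omitted (Example~\ref{omit}). The assumption on discontinuities is automatic for $\tau<\aleph_{\omega^2}$ and can fail for every $\tau\geq\aleph_{\omega^2}$ (Example~\ref{disc}). The next three theorems go beyond \cite{sv2} already for $\tau=\aleph_1$.

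First, the ambient spaces need not be cubes. The retracts of Cantor cubes are the zero-dimensional Dugundji compacta \cite{ha}, that is, the Stone spaces of projective Boolean algebras.

\begin{thm}\label{dug}
Let $X$ and $Y$ be retracts of $D^\tau$, and let $P\subset X$ and $K\subset Y$ be proper closed sets. Suppose that all points of $X\setminus P$ and of $Y\setminus K$ have character $\tau$ (for $\tau=\aleph_0$ this means that they are not isolated). Then a homeomorphism $f:P\to K$ extends to a homeomorphism of $X$ onto $Y$ if and only if it preserves interiors.
\end{thm}

Nothing is assumed about the characters of the points of $P$ and $K$. The theorem contains \cite[Theorem 1.1]{sv1}, and for $P=K=\varnothing$ it is Shchepin's characterization of $D^\tau$ \cite{sc}.

Second, the criterion is valid in Tychonoff cubes. Let $I=[-1,1]$. A closed set $Z\subset I^A$ is a \emph{$Z$-set} if for every finite $\Lambda\subset A$ and every $\varepsilon>0$ some map $I^A\to I^A\setminus Z$ changes each coordinate from $\Lambda$ by less than $\varepsilon$. We write $\pi_B$ for the projection onto the coordinates from $B\subset A$.

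\begin{thm}\label{tych}
Let $A$ be infinite and let $f:P\to K$ be a homeomorphism between closed subsets of $I^A$.
\begin{itemize}
\item[(a)] If $P$ and $K$ are $Z$-sets, then $f$ extends to an autohomeomorphism of $I^A$ if and only if it preserves interiors.
\item[(b)] In general, $f$ extends if and only if it preserves interiors and every countable subset of $A$ lies in a countable set $B\subset A$ such that $\pi_B\circ f=g\circ\pi_B|P$ for some autohomeomorphism $g$ of $I^B$.
\end{itemize}
\end{thm}

Chigogidze \cite{ch1,ch2} observed that $Z$-set unknotting fails in $I^\tau$, $\tau>\aleph_0$, and proved it, also in a fibered form, for $Z_\tau$-sets. These are $Z$-sets whose $\lambda$-interiors, $\lambda<\tau$, are all empty. Part (a) says that the $\lambda$-interiors account for every failure. Homeomorphisms between subsets of $I^\tau$ were considered earlier by Kalinin \cite{ka} and Mednikov \cite{me}. We have not seen these two papers, and claim no priority for any part of Theorem~\ref{tych} that they may contain.

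Third, one can add parameters. A family of maps $f_t$ is \emph{continuous} if $f_t(x)$ is jointly continuous in $(t,x)$.

\begin{thm}\label{par}
Let either $X,Y,P,K$ be as in Theorem~\ref{dug} and $T$ be a zero-dimensional compactum, or let $P,K$ be $Z$-sets in $X=Y=I^A$ and $T$ be any compactum. Let $f_t:P\to K$, $t\in T$, be a continuous family of homeomorphisms preserving interiors, and let $T_0\subset T$ be closed. Then every continuous family of homeomorphisms $h_t:X\to Y$, $t\in T_0$, with $h_t|P=f_t$ extends to such a family defined for all $t\in T$.
\end{thm}

Let $\mathcal H(X)$ be the homeomorphism group of $X$ with the compact-open topology. For $P=K=\varnothing$ we recover the facts that $\mathcal H(D^\tau)$ is an absolute extensor for zero-dimensional compacta \cite[Theorem 3.4]{sv2} and that $\mathcal H(I^\tau)$ is one for all compacta (due to Mednikov, see \cite[Section 3]{sv2}). Example~\ref{split} shows that Theorem~\ref{par} cannot be strengthened to the existence of a continuous homomorphism assigning to each $f$ an extension. We leave the following open.

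\begin{qu}
Let $P\subset D^\tau$ be closed. Is there a continuous map, not required to be a homomorphism, that assigns an extension in $\mathcal H(D^\tau)$ to every $f\in\mathcal H(P)$ preserving interiors?
\end{qu}

As in \cite{sv1,sv2}, the extension is built by adding countably many coordinates at a time, and fibers contained in $P$ are treated separately from the others. The main new point is Proposition~\ref{support}. It provides sets of coordinates determining the $\lambda$-interiors which depend continuously on $\lambda$, even when the $\lambda$-interiors do not. The proofs use no results from \cite{sv1,sv2}.

\section{Some preliminary results}

All maps are continuous, and a compactum is a compact Hausdorff space. Throughout, $|A|=\tau\ge\aleph_0$ and $J$ is either $D$ or $I$. A set $M\subset J^A$ \emph{depends on} $B\subset A$ if $M=\pi_B^{-1}(\pi_B(M))$. By the Stone--Weierstrass theorem, a real function on $S\times J^A$, where $S$ is a compactum, depends only on the $S$-coordinate and countably many other coordinates.

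Fix a countable base of $J$ which consists of non-empty sets and contains $J$. A \emph{box} $U$ is given by a finite set $\supp U\subset A$ and a basic set $U_a$ for each $a\in\supp U$. We identify it with the open set $\{x:x_a\in U_a\text{ for }a\in\supp U\}$.

\begin{lem}\label{z}
The following hold in $I^A$.
\begin{itemize}
\item[(a)] Closed subsets and finite unions of $Z$-sets are $Z$-sets.
\item[(b)] A closed set missing infinitely many boxes with pairwise disjoint non-empty supports is a $Z$-set.
\item[(c)] For every $Z$-set $Z$ there is a countable $\Lambda\subset A$ such that $\pi_N(Z)$ is a $Z$-set in $I^N$ whenever $\Lambda\subset N\subset A$.
\end{itemize}
\end{lem}

\begin{proof}
If a map $\phi:I^A\to I^A$ misses a closed set $Z$, then by compactness $\phi(I^A)$ and $Z$ have disjoint projections on some finite set of coordinates. Hence $\phi'\circ\phi$ also misses $Z$ when $\phi'$ changes these coordinates little enough. This gives (a). For (b), choose one of the boxes whose support avoids a given finite set, and replace the coordinates in this support by constants taken from the box.

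For (c), choose finite sets $\Lambda_1\subset\Lambda_2\subset\cdots$ and maps $\phi_n:I^A\to I^A\setminus Z$ such that $\phi_n$ changes the coordinates from $\Lambda_n$ by less than $1/n$, while $\phi_n(I^A)$ and $Z$ have disjoint projections on $\Lambda_{n+1}$. Put $\Lambda=\bigcup_n\Lambda_n$. The maps $x\mapsto\pi_\Lambda\phi_n(x,0)$ show that $\pi_\Lambda(Z)$ is a $Z$-set in $I^\Lambda$. Finally, $\pi_N(Z)\subset\pi_\Lambda(Z)\times I^{N\setminus\Lambda}$.
\end{proof}

For a single $\lambda$, item (i) below follows from a theorem of Efimov \cite{ef}, and (ii) is close to \cite[Corollary 2.3]{sv1}. What matters is that one enumeration serves all $\lambda$.

\begin{pro}\label{support}
Let $\tau>\aleph_0$ and let $P_1,P_2\subset J^A$ be closed. There is an enumeration $A=\{a_\xi:\xi<\tau\}$, with repetitions allowed, such that for $P\in\{P_1,P_2\}$ and every infinite cardinal $\lambda<\tau$ the set $\Gamma(\lambda)=\{a_\xi:\xi<\lambda\}$ has the following properties.
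\begin{itemize}
\item[(i)] $P^{(\lambda)}$ is closed and depends on $\Gamma(\lambda)$.
\item[(ii)] Let $J=I$, $\Gamma(\lambda)\subset B\subset A$ and $|B|=\lambda$. If $W\subset I^B\setminus\pi_B(P^{(\lambda)})$ is compact, then $\pi_{A\setminus B}(P\cap\pi_B^{-1}(W))$ is a $Z$-set in $I^{A\setminus B}$.
\end{itemize}
\end{pro}

\begin{proof}
Identify $A$ with $\tau$, and let $P\in\{P_1,P_2\}$. A \emph{petal} of a box $U$ is a box $V$ whose support is non-empty and disjoint from $\supp U$, and for which $U\cap V\cap P=\varnothing$. For every $U$ fix a maximal family of petals with pairwise disjoint supports. Index it as $\{V_\eta(U):\eta<\nu(U)\}$, where $\nu(U)$ is a cardinal, possibly finite. These data depend on $P$.

For an infinite cardinal $\lambda\le\tau$, let $\Gamma(\lambda)$ be the smallest set $\Gamma\subset A$ which contains all ordinals less than $\lambda$ and satisfies, for both choices of $P$,
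\begin{equation}\label{close}
\supp U\subset\Gamma,\ \ \eta<\min\{\lambda,\nu(U)\}\ \Longrightarrow\ \supp V_\eta(U)\subset\Gamma .
\end{equation}
Then $|\Gamma(\lambda)|=\lambda$, the sets $\Gamma(\lambda)$ increase, and $\Gamma(\tau)=A$. Each instance of \eqref{close} involves one finite set and one ordinal below $\lambda$. Therefore $\Gamma(\lambda)=\bigcup_{\aleph_0\le\mu<\lambda}\Gamma(\mu)$ for every uncountable limit cardinal $\lambda\le\tau$. List $\Gamma(\aleph_0)$ by the natural numbers, and list $\Gamma(\lambda^+)$ by the ordinals in $[\lambda,\lambda^+)$ for each infinite $\lambda<\tau$. This gives an enumeration with $\Gamma(\lambda)=\{a_\xi:\xi<\lambda\}$ for all infinite $\lambda\le\tau$.

Fix $P$ and an infinite $\lambda<\tau$. Let $\Omega$ be the union of all boxes $U$ with $\supp U\subset\Gamma(\lambda)$ and $\nu(U)>\lambda$. We prove (i) by showing that $P^{(\lambda)}=J^A\setminus\Omega$.

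Let $x\notin P$. Take a box containing $x$ and missing $P$, and enlarge its support so that it is not contained in $\Gamma(\lambda)$. Write this box as $U\cap V$ with $\supp U\subset\Gamma(\lambda)$ and $\supp V\cap\Gamma(\lambda)=\varnothing$. Then $V$ is a petal of $U$. If $\nu(U)\le\lambda$, then by \eqref{close} all $V_\eta(U)$ are supported in $\Gamma(\lambda)$, and $V$ contradicts maximality. So $x\in\Omega$. Thus $J^A\setminus\Omega$ lies in $P$. It is a union of fibers of $\pi_{\Gamma(\lambda)}$, which are $G_\lambda$-sets, so it lies in $P^{(\lambda)}$.

Conversely, let $x\in U$ with $\nu(U)>\lambda$, and let $G$ be a $G_\lambda$-set containing $x$. There is $\Lambda\subset A$ with $|\Lambda|\le\lambda$ such that every point agreeing with $x$ on $\Lambda$ belongs to $G$. Some $V_\eta(U)$ has support disjoint from $\Lambda$. Changing $x$ on this support, we get a point of $G\cap U\cap V_\eta(U)$, and this point is not in $P$. Hence $x\notin P^{(\lambda)}$.

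For (ii), cover the compact set $\pi_B^{-1}(W)\subset\Omega$ by finitely many boxes $U$ with $\nu(U)>\lambda$. For each of them, infinitely many $V_\eta(U)$ are supported in $A\setminus B$, and the closure of $\pi_{A\setminus B}(P\cap U)$ misses all these petals. Now apply Lemma~\ref{z}(a),(b).
\end{proof}

We next fix notation for the rest of the proof. Either $J=D$ and $X,Y,P,K,T$ are as in the first case of Theorem~\ref{par}, or $J=I$, $P$ and $K$ are arbitrary closed subsets of $X=Y=I^A$, and $T$ is any compactum. In both cases $f_t$, $T_0$ and $h_t$ are as in Theorem~\ref{par}. Put
\[
\widehat P=(T\times P)\cup(T_0\times X),\qquad \widehat K=(T\times K)\cup(T_0\times Y).
\]
The maps $f_t$ and $h_t$ combine into a homeomorphism $\widehat f:\widehat P\to\widehat K$.

Let $X_B=\pi_B(X)$ and $Y_B=\pi_B(Y)$. We write $\pi_B$ also for the projections $T\times X\to T\times X_B$ and $T\times Y\to T\times Y_B$. A \emph{$B$-solution} is a homeomorphism $g:T\times X_B\to T\times Y_B$ which preserves the $T$-coordinate and satisfies $g\circ\pi_B=\pi_B\circ\widehat f$ on $\widehat P$. For $B\subset B'$, a $B'$-solution \emph{lifts} $g$ if the two commute with the projections from $B'$ to $B$. The identity of $T$ is a $\varnothing$-solution, and our aim is an $A$-solution.

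Fix retractions $\rho_X:J^A\to X$ and $\rho_Y:J^A\to Y$; for $J=I$ they are the identity. Call $B\subset A$ \emph{stable} if $\pi_B\rho_X$ and $\pi_B\rho_Y$ depend only on the coordinates from $B$. Unions of stable sets are stable, and every countable set lies in a countable stable set. For $J=I$ all sets are stable.

If $\tau>\aleph_0$, fix the enumeration given by Proposition~\ref{support} for $\rho_X^{-1}(P)$ and $\rho_Y^{-1}(K)$. Call $B$ \emph{adequate} if $\lambda=|B|$ is infinite, $\lambda<\tau$ and $\Gamma(\lambda)\subset B$. For such $B$ put
\begin{align*}
F_P&=\big(T\times\pi_B(P^{(\lambda)})\big)\cup(T_0\times X_B),\\
F_K&=\big(T\times\pi_B(K^{(\lambda)})\big)\cup(T_0\times Y_B),
\end{align*}
where the $\lambda$-interiors are taken in $X$ and $Y$. For $B=\varnothing$ put $F_P=F_K=T_0$.

\begin{lem}\label{full}
Let $B$ be empty or adequate. Then $F_P$ and $F_K$ are closed, $\pi_B^{-1}(F_P)\subset\widehat P$, $\pi_B^{-1}(F_K)\subset\widehat K$, and every $B$-solution maps $F_P$ onto $F_K$.
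\end{lem}

\begin{proof}
The case $B=\varnothing$ is trivial. A $G_\lambda$-subset of $X$ pulls back under $\rho_X$ to a $G_\lambda$-subset of $J^A$, and a $G_\lambda$-subset of $J^A$ meets $X$ in a $G_\lambda$-subset of $X$. Hence $P^{(\lambda)}=X\cap(\rho_X^{-1}(P))^{(\lambda)}$. By Proposition~\ref{support}(i), $F_P$ is closed and $\pi_B^{-1}(F_P)=(T\times P^{(\lambda)})\cup(T_0\times X)$. The same holds for $K$, and $\widehat f$ maps the one preimage onto the other.
\end{proof}

\section{Homeomorphisms on retracts of Cantor cubes}

In this section $J=D$. We lift solutions by a fiberwise back-and-forth argument, of the kind used in the theory of projective Boolean algebras \cite{ko}. The first lemma is standard.

\begin{lem}\label{open}
If $B$ is stable, then the projections $X\to X_B$ and $Y\to Y_B$ are open.
\end{lem}

\begin{proof}
If $z\in D^A$ and $\pi_B(z)=\pi_B(x)$ for some $x\in X$, then $\pi_B\rho_X(z)=\pi_B\rho_X(x)=\pi_B(z)$. So $\pi_B(U)=X_B\cap\pi_B(\rho_X^{-1}(U))$ for every $U\subset X$. The projection $D^A\to D^B$ is open, and the claim follows.
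\end{proof}

Fix a stable set $B$, empty or adequate, and a $B$-solution $g$. Let $S=T\times Y_B$ and $F=F_K$, and consider the open surjections
\[
p=g\circ\pi_B:T\times X\to S,\qquad q=\pi_B:T\times Y\to S .
\]
Then $q\circ\widehat f=p|\widehat P$. Below, $U$ and $V$ denote clopen subsets of $T\times X$ and $T\times Y$, respectively. For $s\in S$ put $U^s=U\cap p^{-1}(s)$ and $V^s=V\cap q^{-1}(s)$.

If $B$ is adequate, let $\sigma(U)=p(U)$ and $\sigma(V)=q(V)$. If $B=\varnothing$, so that $S=T$, let
\[
\sigma(U)=\{s:U^s\not\subset T\times P\},\qquad \sigma(V)=\{s:V^s\not\subset T\times K\}.
\]
These sets are clopen in $S$. In the first case this follows from Lemma~\ref{open}, and in the second from the fact that the fibers of $U$ and $V$ are locally constant. The operation $\sigma$ preserves finite unions, and whether $s\in\sigma(U)$ depends only on $U^s$, and likewise for $V$. We need three more properties, which also hold with the roles of $X$ and $Y$ exchanged.
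\begin{itemize}
\item[(1)] If $s\in F$ and $\widehat f(U\cap\widehat P)=V\cap\widehat K$, then $s\in\sigma(U)$ if and only if $s\in\sigma(V)$.
\item[(2)] If $s\notin F$, then $s\in\sigma(V)$ if and only if $V^s\not\subset\widehat K$, and in that case $V^s\setminus\widehat K$ has at least two points.
\item[(3)] If $s\notin F$ and $s\notin\sigma(U)$, then $U^s\subset\widehat P$ and $\widehat f(U^s)$ is clopen in $q^{-1}(s)$.
\end{itemize}

For (1), Lemma~\ref{full} gives $\widehat f(U^s)=V^s$. This suffices for adequate $B$, and for $B=\varnothing$ we use in addition that $h_s(P)=K$.

Let $B=\varnothing$. Then (2) holds because $Y\setminus K$ has no isolated points. Property (3) holds because $f_s$ maps the interior of $P$ homeomorphically onto the interior of $K$.

Let $B$ be adequate and $|B|=\lambda$. Then in (3) the set $U^s$ is empty. In (2) the $T$-coordinate of $s$ is not in $T_0$, and $V^s$ is identified with a $G_\lambda$-subset of $Y$ disjoint from $K^{(\lambda)}$. If this set is non-empty, it is not contained in $K$. Its part outside $K$ is again a $G_\lambda$-set. It is not a single point, since a $G_\lambda$-point of a compactum has character at most $\lambda<\tau$.

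Call $U$ and $V$ \emph{matched} if $\widehat f(U\cap\widehat P)=V\cap\widehat K$ and $\sigma(U)=\sigma(V)$. Matched sets satisfy $p(U)=q(V)$: over $F$ use Lemma~\ref{full}, and off $F$ use (2). The sets $T\times X$ and $T\times Y$ are matched, because $P$ and $K$ are proper.

\begin{lem}\label{forth}
Let $U$ and $V$ be matched. For every clopen partition $U=U_0\sqcup U_1$ there is a clopen partition $V=V_0\sqcup V_1$ such that $U_i$ and $V_i$ are matched for $i=0,1$. The same is true with $U$ and $V$ exchanged.
\end{lem}

\begin{proof}
Put $K_i=\widehat f(U_i\cap\widehat P)$, and call a clopen partition $V=V_0\sqcup V_1$ \emph{correct} if $V_i\cap\widehat K=K_i$ for $i=0,1$. Suppose that $H_0,H_1\subset V$ are disjoint closed sets with $H_i\cap\widehat K\subset K_i$. Separating $H_0\cup K_0$ from $H_1\cup K_1$, we get a correct partition with $H_i\subset V_i$.

We claim that for every $s\in S$ some correct partition satisfies
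\begin{equation}\label{at}
s\in\sigma(U_i)\iff s\in\sigma(V_i),\qquad i=0,1 .
\end{equation}
For $s\in F$ any correct partition will do, by (1). Let $s\notin F$. If $s\in\sigma(U_0)\cap\sigma(U_1)$, then $s\in\sigma(V)$. By (2) we may take for $H_0$ and $H_1$ two different one-point subsets of $V^s\setminus\widehat K$.

Otherwise we may assume that $s\notin\sigma(U_1)$. By (3) we may take $H_1=\widehat f(U_1^s)$ and $H_0=V^s\setminus H_1$. Then $V_1^s=H_1\subset\widehat K$, so $s\notin\sigma(V_1)$. Since $\sigma$ preserves unions and $\sigma(U)=\sigma(V)$, condition \eqref{at} holds for $i=0$ as well.

All sets in \eqref{at} are clopen, so a partition satisfying \eqref{at} at $s$ satisfies it near $s$. Hence there are a finite clopen partition $\{O_j\}$ of $S$ and correct partitions $V=V_{0,j}\sqcup V_{1,j}$ satisfying \eqref{at} throughout $O_j$. The sets $V_i=\bigcup_j(V_{i,j}\cap q^{-1}(O_j))$ are as required.
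\end{proof}

\begin{pro}\label{step0}
Let $B$ be stable and either empty or adequate, and let $\Lambda\subset A$ be countable. Then every $B$-solution $g$ lifts to a $B'$-solution, where $B'\supset B\cup\Lambda$ is stable and $B'\setminus B$ is countable.
\end{pro}

\begin{proof}
We construct finite clopen partitions $\{U_{n,j}\}_j$ of $T\times X$ and $\{V_{n,j}\}_j$ of $T\times Y$, with empty members allowed, such that $U_{n,j}$ and $V_{n,j}$ are matched. We also construct increasing countable stable sets $N_n\supset\Lambda$. We start with the trivial partitions.

At each step a coordinate $c\in N_n$ is treated as follows. Split the sets $U_{n,j}$ according to the value of $x_c$, and split their partners by Lemma~\ref{forth}. Then split the resulting subsets of $T\times Y$ according to the value of $y_c$, and apply Lemma~\ref{forth} in the other direction. Each of the new clopen sets is determined by the $T$-coordinate and finitely many other coordinates, and we put these into $N_{n+1}$. By a diagonal enumeration we arrange that every $c\in N=\bigcup_nN_n$ is treated at some step. Let $B'=B\cup N$.

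Let $R$ be the closed set of all pairs $(x,y)\in(T\times X)\times(T\times Y)$ such that $p(x)=q(y)$ and $x\in U_{n,j}\iff y\in V_{n,j}$ for all $n,j$. Given $x$, choose $j_n$ with $x\in U_{n,j_n}$. The compact sets $V_{n,j_n}\cap q^{-1}(p(x))$ decrease, and they are non-empty because $p(U_{n,j_n})=q(V_{n,j_n})$. So $R$ projects onto $T\times X$ and, by symmetry, onto $T\times Y$.

Two points of $T\times X$ have the same image under $\pi_{B'}$ exactly when they have the same image under $p$ and are not separated by any $U_{n,j}$. The corresponding statement holds in $T\times Y$. Therefore $(\pi_{B'}\times\pi_{B'})(R)$ is the graph of a bijection $g':T\times X_{B'}\to T\times Y_{B'}$. This graph is compact, so $g'$ is a homeomorphism. Since $R$ contains the graph of $\widehat f$ and $p(x)=q(y)$ on $R$, the map $g'$ is a $B'$-solution lifting $g$.
\end{proof}

\section{Homeomorphisms on Tychonoff cubes}

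In this section $J=I$. We use two known theorems on the Hilbert cube $Q$.
\begin{itemize}
\item[(A)] For every $\varepsilon>0$ there is $\delta>0$ such that each homeomorphism between $Z$-sets in $Q$ moving points by less than $\delta$ extends to an element of $\mathcal H(Q)$ moving points by less than $\varepsilon$. This is the estimated form of Anderson's theorem, see \cite[Theorem 5.3.7]{vm}.
\item[(B)] $\mathcal H(Q)$ is an absolute retract, being a contractible \cite{re} ANR \cite{fe}.
\end{itemize}
By (B), every map from a closed subset of a compactum into $\mathcal H(Q)$ extends over that compactum. Indeed, its image is a metrizable compactum, which we embed in a Hilbert cube, and we combine (B) with the Tietze theorem.

Write $Q=\prod_{k\ge1}Q_k$ with blocks $Q_k=I^{\mathbb N}$, and $x=(x_1,x_2,\dots)$ with $x_k\in Q_k$. For real $r\ge1$, let $\kappa_r$ truncate every real coordinate to the interval $[-1+1/r,1-1/r]$. For integers $m\ge1$ consider the $Z$-sets
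\[
\Sigma_m=\{x\in Q:\kappa_m(x)=x\text{ and }x_k=0\text{ for }k>m\}.
\]
The next lemma is the usual absorption argument for skeletoids, cf.\ \cite{bp}.

\begin{lem}\label{absorb}
If $Z_1\subset Z_2\subset\cdots$ are $Z$-sets in $Q$, then some $\eta\in\mathcal H(Q)$ maps each $Z_n$ into one of the sets $\Sigma_m$.
\end{lem}

\begin{proof}
Put $Z_0=\varnothing$ and $\eta_0=\id$. Suppose $\eta_n\in\mathcal H(Q)$ and $\eta_n(Z_n)\subset\Sigma_m$. Take $\phi:\eta_n(Z_{n+1})\to[0,1/2]$ with zero set $\eta_n(Z_n)$. For $y\in\eta_n(Z_{n+1})$, let $w(y)\in I^{\mathbb N}$ list $\phi(y)$ and then all real coordinates of $y$ multiplied by $\phi(y)$. For $k\ge m$ the map
\[
y\mapsto(\kappa_k(y_1),\dots,\kappa_k(y_k),w(y),0,0,\dots)
\]
embeds $\eta_n(Z_{n+1})$ in $\Sigma_{k+1}$ and fixes $\eta_n(Z_n)$ pointwise. It tends to the inclusion as $k\to\infty$. By (A) there is $\eta_{n+1}\in\mathcal H(Q)$ which equals $\eta_n$ on $Z_n$, maps $Z_{n+1}$ into some $\Sigma_{k+1}$, and is $2^{-n}$-close to $\eta_n$ in a fixed complete metric on $\mathcal H(Q)$. Take $\eta=\lim\eta_n$.
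\end{proof}

We shall use Wong's method of switching coordinates \cite{wo}. For $0\le e\le1$, let $R_e\in\mathcal H(I^2)$ be the rotation through the angle $e\pi/2$, transferred from the disk to the square by the radial homeomorphism. Thus $R_0=\id$, $R_1(a,b)=(-b,a)$, and $R_e$ permutes the segments through the origin. Let $r=n+e$ with an integer $n\ge1$. Given $x\in Q$, apply $R_e$ coordinatewise to $(x_{n+1},x_{n+2})$, call the result $(x',x'')$, and put
\[
\theta_r(x)=\big((x_1,\dots,x_n,x'',x_{n+3},\dots),\,(-1)^nx'\big)\in Q\times Q .
\]
Here $I^{\mathbb N}$ is identified with $Q$ by a fixed bijection of coordinates. The two definitions at an integer $r$ agree, so $\theta_r:Q\to Q\times Q$, $r\ge1$, is a continuous family of homeomorphisms. It has the following properties.
\begin{itemize}
\item[(4)] The point $x$ and the first component of $\theta_r(x)$ have the same first $\lfloor r\rfloor$ blocks.
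\item[(5)] $\theta_r(x)=(x,0)$ for $x\in\Sigma_{\lfloor r\rfloor}$.
\item[(6)] For every $n$, the compact set $\bigcup_{r\le n}\theta_r^{-1}(Q\times\{0\})$ is a $Z$-set.
\end{itemize}
To see (6), let $m\le r\le m+1$ and $\theta_r(x)\in Q\times\{0\}$. Then the plane vectors $(x_{m+1,j},x_{m+2,j})$, $j\in\mathbb N$, are pairwise linearly dependent. This condition defines a $Z$-set by Lemma~\ref{z}(b).

Let $S$ be a compactum. A map between subsets of $S\times I^C$ is \emph{fiberwise} if it preserves the $S$-coordinate. The fibers of sets and maps are denoted by $M_s$ and $f_s$. A closed set $M\subset S\times I^C$ is \emph{thin off} $F\subset S$ if $\bigcup_{s\in W}M_s$ is a $Z$-set in $I^C$ for every compact $W\subset S\setminus F$.

\begin{lem}\label{klee}
Let $L$ be a zero-set in a compactum $S$, and let $f:M\to M'$ be a fiberwise homeomorphism between closed subsets of $S\times Q$ that are thin off $L$. Let $\varphi$ be a fiberwise autohomeomorphism of $L\times Q$ agreeing with $f$ on $M\cap(L\times Q)$. Then $f\cup\varphi$ extends to a fiberwise autohomeomorphism of $S\times Q$.
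\end{lem}

\begin{proof}
Write $L=\delta^{-1}(0)$ with $\delta:S\to[0,1]$, and let $Z_n=\bigcup\{M_s\cup M'_s:\delta(s)\ge1/n\}$. By Lemma~\ref{absorb}, after conjugating by some $\id_S\times\eta$ we may assume that $Z_n\subset\Sigma_{m_n}$ for integers $m_1<m_2<\cdots$. Put $r(s)=\beta(1/\delta(s))$ for $s\notin L$, where $\beta$ is the piecewise linear function with $\beta(n)=m_{n+1}$. Then $r(s)\to\infty$ as $s$ approaches $L$, and
\begin{equation}\label{sig}
M_s\cup M'_s\subset\Sigma_{\lfloor r(s)\rfloor}\qquad(s\notin L).
\end{equation}

We use the following construction twice. Let $H_s\in\mathcal H(Q\times Q)$, $s\notin L$, be a continuous family. Suppose that the first component of $H_s(x,y)$ tends to $\varphi_{s_0}(x_0)$, uniformly in $y$, whenever $(s,x)\to(s_0,x_0)\in L\times Q$. Define
\begin{equation}\label{glue}
h_s=\theta_{r(s)}^{-1}\circ H_s\circ\theta_{r(s)}\quad(s\notin L),\qquad h_s=\varphi_s\quad(s\in L).
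\end{equation}
This is a fiberwise bijection of $S\times Q$. It is continuous over $S\setminus L$, and by (4) it is continuous at the points of $L\times Q$. So it is a homeomorphism.

\emph{Case 1: $\varphi$ is the identity.} We use Klee's trick \cite{kl}. Extend $f\cup\varphi$ and $f^{-1}$ to fiberwise maps $u$ and $v$ of $S\times Q$ into itself. Let $a,b\in Q$ have all real coordinates in $(-1,1)$. Let $\ell_{a,b}\in\mathcal H(Q)$ act on the $i$-th real coordinate by the increasing homeomorphism of $I$ that sends $a_i$ to $b_i$ and is linear on both sides of $a_i$. It depends continuously on $(a,b)$, sends $a$ to $b$, and changes the $i$-th coordinate by at most $|a_i-b_i|$.

For $s\notin L$ write $\kappa=\kappa_{r(s)}$, and put $H_s=H^3_s\circ H^2_s\circ H^1_s$, where
\begin{align*}
H^1_s(x,y)&=(x,\ \ell_{0,\kappa(x)}(y)),\\
H^2_s(x,y)&=(\ell_{\kappa(y),\kappa(u_s(y))}(x),\ y),\\
H^3_s(x,y)&=(x,\ \ell_{\kappa(v_s(x)),0}(y)).
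\end{align*}
Only $H^2_s$ moves the first component. It changes the $i$-th coordinate by at most $\max_y|y_i-u_s(y)_i|$, which tends to $0$ as $s$ approaches $L$. So \eqref{glue} defines a homeomorphism $h$. For $x\in M_s$, by \eqref{sig} the three maps act as
\[
(x,0)\mapsto(x,x)\mapsto(f_s(x),x)\mapsto(f_s(x),0).
\]
By (5) and \eqref{sig}, $h_s(x)=f_s(x)$.

\emph{Case 2: $\varphi$ is arbitrary.} By (B), extend $s\mapsto\varphi_s$ to a map $\Phi:S\to\mathcal H(Q)$. Formula \eqref{glue} with $H_s=\Phi_s\times\id$ defines a fiberwise homeomorphism $\psi$ extending $\varphi$. By (5) and \eqref{sig}, $\psi_s(M_s)\subset\theta_{r(s)}^{-1}(Q\times\{0\})$ for $s\notin L$. Hence $\psi(M)$ is thin off $L$, by (6). The homeomorphism $f\circ\psi^{-1}:\psi(M)\to M'$ is the identity over $L$. Case 1, with a new choice of $\eta$ and $r$, extends it to a fiberwise homeomorphism $h$ equal to the identity over $L$. Then $h\circ\psi$ extends $f\cup\varphi$.
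\end{proof}

In the next proof we enlarge the set of full fibers to a zero-set, an idea taken from \cite[Lemmas 4.2 and 4.4]{sv2}.

\begin{pro}\label{step1}
Suppose that $B$ is adequate, or that $B=\varnothing$ and $P,K$ are $Z$-sets. Let $\Lambda\subset A$ be countable. Then every $B$-solution $g$ lifts to a $B'$-solution, where $B'\supset B\cup\Lambda$ and $B'\setminus B$ is countable.
\end{pro}

\begin{proof}
Put $S=T\times I^B$, $C=A\setminus B$ and $F=F_K$. Let $M=(g\times\id)(\widehat P)$ and $M'=\widehat K$. Then $f'=\widehat f\circ(g\times\id)^{-1}:M\to M'$ is a fiberwise homeomorphism between closed subsets of $S\times I^C$. By Lemma~\ref{full}, both sets contain $F\times I^C$.

Both sets are thin off $F$. This is clear for $B=\varnothing$. Let $B$ be adequate with $|B|=\lambda$, and let $W\subset S\setminus F$ be compact. Then $\widehat K$ coincides over $W$ with $T\times K$, and the projection of $W$ to $I^B$ misses $\pi_B(K^{(\lambda)})$. So Proposition~\ref{support}(ii) applies. For $M$ use the same argument with $g^{-1}(W)$, which misses $F_P$.

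Extend $f'$ and its inverse to fiberwise maps $u$ and $v$ of $S\times I^C$ into itself. For $c\in C$ define a continuous function on $S$ by
\[
\delta_c(s)=\max_{x\in I^C}\big(|(v_su_s(x))_c-x_c|+|(u_sv_s(x))_c-x_c|\big).
\]
It vanishes on $F$. By Lemma~\ref{z}(c) there is a countable set $\Lambda(c)\subset C$ with two properties:
\begin{itemize}
\item the $c$-th coordinates of $u_s(x)$ and $v_s(x)$ depend only on $s$ and $\pi_{\Lambda(c)}(x)$;
\item for every $n$, the set $\bigcup\{M_s\cup M'_s:\delta_c(s)\ge1/n\}$ projects to a $Z$-set in $I^N$ whenever $\Lambda(c)\subset N\subset C$.
\end{itemize}
Take a countably infinite set $N\subset C$ which contains $\Lambda\cap C$ and contains $\Lambda(c)$ for each $c\in N$.

The maps $u$ and $v$ induce fiberwise maps $u^N$ and $v^N$ of $S\times I^N$. These restrict to mutually inverse homeomorphisms between the projections $M^N$ and $M'^N$ of $M$ and $M'$ to $S\times I^N$. They are also mutually inverse on $L\times I^N$, where $L=\bigcap_{c\in N}\delta_c^{-1}(0)$ is a zero-set. Every compact subset of $S\setminus L$ is covered by finitely many sets $\{\delta_c>1/n\}$ with $c\in N$. So $M^N$ and $M'^N$ are thin off $L$. By Lemma~\ref{klee}, $u^N|M^N$ extends to a fiberwise autohomeomorphism $h$ of $S\times I^N$. Then $h\circ(g\times\id)$ is a $(B\cup N)$-solution lifting $g$.
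\end{proof}

\section{Proof of Theorems 1.1--1.4}

\emph{Proof of Theorem \ref{par}.} We must find an $A$-solution. If $\tau=\aleph_0$, apply Proposition~\ref{step0} or~\ref{step1} with $B=\varnothing$ and $\Lambda=A$.

Let $\tau>\aleph_0$. For $\omega\le\xi\le\tau$ we construct increasing stable sets $B_\xi$ and $B_\xi$-solutions $g_\xi$, each lifting all earlier ones, such that
\begin{equation}\label{rec}
\{a_\eta:\eta<\xi\}\subset B_\xi\qquad\text{and}\qquad|B_\xi|=|\xi| .
\end{equation}
The first pair $B_\omega,g_\omega$ is given by the same propositions with $B=\varnothing$ and $\Lambda=\Gamma(\aleph_0)$.

Suppose that $B_\xi$ and $g_\xi$ are defined for some $\xi<\tau$, and let $\lambda=|\xi|$. By \eqref{rec}, $|B_\xi|=\lambda<\tau$ and $\Gamma(\lambda)\subset B_\xi$. So $B_\xi$ is adequate, and Proposition~\ref{step0} or~\ref{step1} with $\Lambda=\{a_\xi\}$ gives $B_{\xi+1}$ and $g_{\xi+1}$.

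For a limit ordinal $\xi>\omega$, let $B_\xi$ be the union of the earlier sets. It is stable and satisfies \eqref{rec}. By compactness, $T\times X_{B_\xi}$ and $T\times Y_{B_\xi}$ are the inverse limits of the earlier spaces. The limit $g_\xi$ of the earlier homeomorphisms is a $B_\xi$-solution lifting all of them. Finally, $B_\tau=A$, and $g_\tau$ is the required solution. \qed

\medskip
\emph{Proof of Theorems \ref{cantor}, \ref{dug} and \ref{tych}.} The preservation of interiors is necessary in all three theorems. Its sufficiency in Theorems~\ref{dug} and~\ref{tych}(a) is the case of Theorem~\ref{par} in which $T$ is a point and $T_0=\varnothing$. Theorem~\ref{cantor} follows from Theorem~\ref{dug}, because every point of $D^\tau$ has character $\tau$.

Consider Theorem~\ref{tych}(b), which is trivial for countable $A$. Suppose $h\in\mathcal H(I^A)$ extends $f$. Each coordinate of $h$ and of $h^{-1}$ depends on countably many coordinates. So every countable set lies in a countable set $B$ such that $\pi_Bh$ and $\pi_Bh^{-1}$ factor through $\pi_B$. The induced maps of $I^B$ are mutually inverse, and the first is the required $g$.

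Conversely, let $T$ be a point and $T_0=\varnothing$. The condition in (b) provides a countable set $B_\omega\supset\Gamma(\aleph_0)$ and a $B_\omega$-solution $g_\omega$. The recursion above used the $Z$-set hypothesis only to produce this first pair, so it again yields an $A$-solution. \qed

\section{Some examples}

\begin{ex}\label{omit}
No cardinal $\lambda<\tau$ can be omitted from Theorem~\ref{cantor}. For $1\le\mu\le\tau$ let $E_\mu=\{x\in D^\tau:x_\xi=0\text{ for }\xi<\mu\}$. The proper closed set $P_\mu=E_\mu\times D^\tau$ in $D^\tau\times D^\tau$ is homeomorphic to $D^\tau$. For infinite $\mu$, its $\nu$-interior is empty if $\nu<\mu$ and equals $P_\mu$ if $\nu\ge\mu$. So for infinite $\lambda<\tau$ a homeomorphism $P_{\lambda^+}\to P_\lambda$ preserves the $\nu$-interior for every $\nu\ne\lambda$, but it does not extend. For $\lambda=0$ use $P_{\aleph_0}$ and $P_1$.

Likewise, the $Z$-set hypothesis cannot be omitted from Theorem~\ref{tych}(a). The sets $\{0\}\times I^\tau$ and $\{1\}\times I^\tau$ are homeomorphic nowhere dense $G_\delta$-subsets of $I\times I^\tau$, and only the first of them separates the cube.
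\end{ex}

\begin{ex}\label{disc}
Let $\tau\ge\aleph_{\omega^2}$. Put $\lambda_0=\aleph_{\omega^2}$ and $\lambda_n=\aleph_{\omega\cdot n}$ for $n\ge1$. Take distinct points $z,z_0,z_1,\dots$ of $D^{\aleph_0}$ with $z_n\to z$, and let
\[
P=(\{z\}\times D^\tau)\cup\bigcup_{n\ge0}(\{z_n\}\times E_{\lambda_n})\subset D^{\aleph_0}\times D^\tau .
\]
The piece $\{z_n\}\times E_{\lambda_n}$ is open in the closed set $P$. It lies in $P^{(\lambda_n)}$ and misses $P^{(\mu)}$ for $\mu<\lambda_n$. Thus all $\lambda_n$ are discontinuities of $P$, and $\lambda_0=\sup_{n\ge1}\lambda_n$. So \cite[Theorem 1.1]{sv2} does not apply to $P$.
\end{ex}

\begin{ex}\label{split}
\textit{For every $\tau\ge\aleph_2$ there is a closed set $P\subset D^\tau$ such that each $f\in\mathcal H(P)$ extends over $D^\tau$, but no continuous homomorphism $e:\mathcal H(P)\to\mathcal H(D^\tau)$ satisfies $e(f)|P=f$ for all $f$.}

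Let $G$ be a finite non-abelian group. The space $X=D^{\omega_1}\times G^\tau$ is homeomorphic to $D^\tau$. Let $z_\xi\in D^{\omega_1}$ be the characteristic function of $\{\xi\}$, and put $P=(\{0\}\cup\{z_\xi:\xi<\omega_1\})\times G^\tau$. Then $P^{(\aleph_0)}=\varnothing$ and $P^{(\aleph_1)}=P$. So every $f\in\mathcal H(P)$ extends, by Theorem~\ref{cantor}.

For $c<\tau$ let $\pi_c:X\to G$ be the $c$-th coordinate. For $\gamma\in G$, let $f_{\xi,c}^\gamma\in\mathcal H(P)$ multiply this coordinate by $\gamma$ on the left on $\{z_\xi\}\times G^\tau$, and fix all other points. Suppose that $e$ exists.

For a clopen set $N\subset D^{\omega_1}$, the maps $f$ such that $e(f)$ leaves $N\times G^\tau$ invariant form a neighborhood of the identity in $\mathcal H(P)$. This neighborhood contains the common stabilizer of finitely many clopen subsets of $P$. Hence it contains all $f_{\xi,c}^\gamma$ with $c$ outside a finite set. There are only $\aleph_1$ sets $N$. So we can fix $c$ such that all maps $h_\xi^\gamma=e(f_{\xi,c}^\gamma)$ leave all sets $N\times G^\tau$ invariant.

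The equalities $\pi_c(h_\xi^\gamma(x))=\gamma\,\pi_c(x)$, $\gamma\in G$, define an open set containing $\{z_\xi\}\times G^\tau$. By compactness they hold on $N_\xi\times G^\tau$ for some clopen $N_\xi\ni z_\xi$. Since $D^{\omega_1}$ has countable cellularity, there are $\xi\ne\eta$ and a point $x\in(N_\xi\cap N_\eta)\times G^\tau$. The maps $h_\xi^\gamma$ and $h_\eta^{\gamma'}$ commute and leave $(N_\xi\cap N_\eta)\times G^\tau$ invariant. Evaluating their product at $x$ in both orders gives $\gamma\gamma'\pi_c(x)=\gamma'\gamma\,\pi_c(x)$ for all $\gamma,\gamma'\in G$, a contradiction.
\end{ex}

\end{document}
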